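\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{A cube root law for Feynman-Kac particle integration\\ on fine time meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Feynman-Kac particle models with $N$ particles and $m$ resampling steps per unit of time. For stratified resampling we determine the order of the mean square error in both parameters: it is $\min(m^{1/2}/N,\,N^{-2/3})$. The upper bound holds for every model with a bounded potential, and it is uniform in the time horizon under a mixing condition. The matching lower bound holds, for all $m$ and $N$, for every finite state Markov process with a non constant potential and an initial law of full support. Stratified resampling is therefore consistent uniformly in the time step, but its rate is $N^{-1/3}$ rather than $N^{-1/2}$. We also prove that systematic resampling can do no better on fine meshes. The proofs combine a block decomposition of the genealogy with a convex functional of the cumulative weights.
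\end{abstract}

\section{Introduction}

Particle filters, diffusion Monte Carlo and annealing samplers approximate Feynman-Kac measures by alternating a selection step with a Markov move~\cite{DM04}. When the target is a continuous time path integral, the user chooses a time step $1/m$, a population size $N$ and a selection rule. A small time step removes the discretization bias, but it also multiplies the number of selection steps. The basic question is how the error depends on $m$ and $N$ together.

Del Moral, Jacob, Lee, Murray and Peters~\cite{DJLMP} answered this question for selection by geometric interacting jumps. Their bound on the mean square error is of order $1/N+1/m^2$ for $N\geq m$, so refining the mesh does not inflate the variance. In practice selection is very often done by stratified resampling~\cite{Kit96} or by systematic resampling~\cite{CCF99}. Both are regarded as low variance rules, and both are used on fine meshes~\cite{EJL07,GJW23}.

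The theory for these two rules treats one parameter at a time. Douc, Capp\'e and Moulines~\cite{DCM05} showed that stratified resampling has smaller conditional variance than multinomial resampling. This gives a mean square error $O(m/N)$, which says nothing when $m\geq N$. For a fixed number of steps, Gerber, Chopin and Whiteley~\cite{GCW19} proved almost sure consistency of stratified resampling, and Flenghi and Jourdain~\cite{FJ23} proved a central limit theorem for one step. The closest work is that of Chopin, Singh, Soto and Vihola~\cite{CSSV22}, who keep $N$ fixed and let $m\to\infty$. They identify the continuous time limits of the two rules after a partial ordering of the weights, and they compare the rates at which resampling events occur. Gessert, Janke and Weigel~\cite{GJW23} compare the variances of the offspring numbers for small annealing steps. To our knowledge, it was not known whether stratified resampling converges as $N\to\infty$ uniformly in $m$, nor at what rate.

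This article settles both points. Refining the mesh multiplies the variance of stratified resampling by $\sqrt m$ until $m$ reaches $N^{2/3}$. From there on the mean square error stays of order $N^{-2/3}$. The loss of the Monte Carlo rate already occurs for a Markov process with two states, and systematic resampling suffers from it too.

We use the following notation. The supremum norm of a function is $\|f\|$, its oscillation is $\osc(f)$, and $\mu(f)$ is its integral. The Dobrushin coefficient $\beta(P)$ of a Markov kernel is the supremum of $\osc(Pf)$ over $\osc(f)\leq1$. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$ and $|\cdot|$ for the Euclidean norm. The letters $c,C$ denote positive constants that may change from line to line and never depend on $m$ or $N$.

\section{Description of the models}

\subsection{Feynman-Kac models}

Fix an integer $m\geq1$, a measurable space $E$ and a probability measure $\eta_0$ on $E$. For $n\geq0$, let $M_n$ be a Markov kernel on $E$ and let $V_n$ be a measurable function with $0\leq V_n\leq\kappa$. The kernels are arbitrary and may depend on $m$. Set
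\[
G_n=e^{V_n/m},\qquad Q_nf=G_n\,M_nf,\qquad Q_{p,n}=Q_p\cdots Q_{n-1},
\]
and
\[
\gamma_n=\eta_0Q_{0,n},\qquad \eta_n=\gamma_n/\gamma_n(1).
\]
Adding a constant to $V_n$ changes neither $\eta_n$ nor the particle systems below, so every bounded potential is covered. When $M_n$ is the transition of a Markov process between the times $n/m$ and $(n+1)/m$, this is the mesh approximation studied in~\cite{DJLMP}.

Two special situations will be used.
\begin{itemize}
\item \textbf{Case (H), stable models.} There are $g\geq1$ and an integer $\tau\geq1$ such that, for all $p\leq n$ and $x,y\in E$,
\[
Q_{p,n}1(x)\leq g\,Q_{p,n}1(y)\qquad\text{and}\qquad \beta(P_{p,p+\tau m})\leq 1/(12g^5),
\]
where $P_{p,n}f=Q_{p,n}f/Q_{p,n}1$.
\item \textbf{Case (F), finite models.} The set $E$ is finite, $\eta_0$ has full support, $V_n=V$ is not constant, and $M_n=M=e^{\mathcal L/m}$ for a Markov generator $\mathcal L$, possibly zero.
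\end{itemize}
Condition (H) holds, with $g$ and $\tau$ depending only on $\rho$ and $\kappa$, if the kernels $K_p=M_p\cdots M_{p+m-1}$ satisfy $K_p(x,\cdot)\geq\rho K_p(y,\cdot)$ for all $p,x,y$. This is the usual mixing condition of the time uniform theory~\cite{DG01}, \cite[Chapter 4]{DM04}.

\subsection{Particle models}

The particles $\xi_0^1,\dots,\xi_0^N$ are independent with law $\eta_0$. Given the system at time $n$, put
\[
\eta_n^N=\frac1N\sum_{j=1}^N\delta_{\xi_n^j},\qquad \theta_n=\eta_n^N(G_n),\qquad w_n^i=\frac{G_n(\xi_n^i)}{\theta_n},\qquad S_n(i)=\sum_{j\leq i}w_n^j .
\]
The parent of the new particle $j$ is the index $\pi_n(j)=i$ for which
\[
S_n(i-1)<j-1+U_n^j\leq S_n(i),
\]
where the $U_n^j$ are uniform on $(0,1)$ and independent of the past. They are independent of each other for \textbf{stratified} resampling, and all equal for \textbf{systematic} resampling. The particles $\xi_{n+1}^j$ are then drawn independently from $M_n(\xi_n^{\pi_n(j)},\cdot)$. The particles are never sorted or shuffled. We call the interval $(j-1,j)$ the $j$-th stratum.

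Let $\Fa_n$ be the history of the system up to $\xi_n$, and set
\[
\Gamma_{p,n}=\prod_{p\leq q<n}\theta_q,\qquad \gamma_n^N=\Gamma_{0,n}\,\eta_n^N,\qquad d_n(i)=\dist(S_n(i),\ZZ).
\]
We have $e^{-\kappa/m}\leq w_n^i\leq e^{\kappa/m}$ and $1\leq\Gamma_{p,n}\leq e^{\kappa(n-p)/m}$.

\subsection{Ancestral labels}

Fix a time $p$. For $n\geq p$, the \emph{label} $\ell_n^j$ is the index of the ancestor at time $p$ of particle $j$. Since $\pi_n$ is non decreasing, the particles with label at most $k$ are the first $b_n(k)$ particles, for some integer $b_n(k)$. Under both rules, $b_{n+1}(k)$ is a random rounding of $S_n(b_n(k))$ to an adjacent integer, decided by a single stratum. Thus
\begin{equation}\label{round}
\EE\big(b_{n+1}(k)\,|\,\Fa_n\big)=S_n(b_n(k)),\qquad \Var\big(b_{n+1}(k)\,|\,\Fa_n\big)\leq d_n(b_n(k)).
\end{equation}

Let $\psi(\ell,x)$ be a bounded function of a label and a state, which may depend on $\Fa_p$. Let the operators act on $x$. Particle $i$ has $w_n^i$ children on average, so for fixed $n$ the process
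\begin{equation}\label{mart}
X_q(\psi)=\Gamma_{p,q}\sum_{j=1}^N(Q_{q,n}\psi)(\ell_q^j,\xi_q^j),\qquad p\leq q\leq n,
\end{equation}
is a martingale. This is the standard unnormalized martingale of~\cite{DM04}, with the label added to the state.

\section{Statement of the main results}

Set
\[
\varepsilon(m,N)=\min\left(\frac{\sqrt m}{N},\ \frac1{N^{2/3}}\right).
\]

\begin{theo}\label{upper}
Consider stratified resampling, and let $m,N\geq1$ and $\|f\|\leq1$. For every $t\geq1$ and $n\leq tm$,
\[
\|\eta_n^N(f)-\eta_n(f)\|_2^2+\|\gamma_n^N(f)-\gamma_n(f)\|_2^2+\big|\EE\,\eta_n^N(f)-\eta_n(f)\big|\leq C\,\varepsilon(m,N),
\]
where $C$ depends only on $\kappa$ and $t$. In case (H),
\[
\sup_{n\geq0}\|\eta_n^N(f)-\eta_n(f)\|_2^2\leq C\,\varepsilon(m,N),
\]
where $C$ depends only on $\kappa$, $g$ and $\tau$.
\end{theo}

The next theorem shows that this is the true order of the error. It is stated at time $1$. Other horizons are obtained by rescaling $\mathcal L$ and $V$. Measures on a finite set are viewed as row vectors.

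\begin{theo}\label{lower}
Consider stratified resampling in case (F). There are constants $c,C$, depending only on $(\mathcal L,V,\eta_0)$, such that for all $m,N\geq1$,
\[
c\,\varepsilon(m,N)\leq\EE\,|\eta_m^N-\eta_m|^2\leq C\,\varepsilon(m,N).
\]
\end{theo}

\begin{theo}\label{syst}
Consider systematic resampling in case (F), with $V$ injective. There are constants $c,C$, depending only on $(\mathcal L,V,\eta_0)$, such that
\[
\EE\,|\eta_m^N-\eta_m|^2\geq c\,N^{-2/3}\qquad\text{whenever } m\geq C N^{2/3}.
\]
\end{theo}

In particular, the variance bound of \cite[Theorem 3.2]{DJLMP} fails for both rules, for instance at $m=N$. We do not prove an upper bound for systematic resampling.

These results also determine the cost of a simulation. Under the regularity conditions of \cite[Theorem 3.1]{DJLMP}, the discretization bias is $O(1/m)$. By Theorem~\ref{upper}, stratified resampling then reaches a root mean square error $\epsilon$ with $m\asymp\epsilon^{-1}$ and $N\asymp\epsilon^{-5/2}$, at cost $mN\asymp\epsilon^{-7/2}$. For a finite model whose discretization bias has exact order $1/m$, Theorems~\ref{upper} and~\ref{lower} show that the total mean square error has order $\varepsilon(m,N)+m^{-2}$ for large $N$. The exponent $7/2$ is then optimal. Geometric jumps reach the same accuracy at cost $\epsilon^{-3}$.

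The exponents can be guessed as follows; this paragraph is only a heuristic. Let $T$ be the typical size of the partial sums of the centered potential along the array of particles, so that the error is about $T/N$. Under stratified resampling each particle copies a neighbor at rate $\min(T,m)$. As in the one dimensional voter model~\cite{Lig85}, this creates runs of relatives of length $\min(T,m)^{1/2}$. Hence $T^2\approx N\min(T,m)^{1/2}$, which gives $T\approx N^{2/3}$ on fine meshes. Under systematic resampling on a fine mesh, something happens at rate $T$, and then about $N/T$ particles change in the same direction. Hence $T^2\approx N^2/T$, with the same solution.

The rest of the article is organized as follows. Section~\ref{s:upper} proves Theorem~\ref{upper}. Section~\ref{s:finite} gives estimates for finite models that apply to both rules, and proves Theorem~\ref{syst}. Section~\ref{s:lower} proves Theorem~\ref{lower}. Two lemmas on sums of independent variables are proved in the appendix.

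\section{Upper bounds for stratified resampling}\label{s:upper}

\subsection{A block decomposition}

In this subsection $0\leq n-p\leq tm$, labels refer to time $p$, and constants depend on $\kappa$ and $t$. Put
\[
r=\max_{0\leq k\leq N}\ \sum_{p\leq q<n}\EE\, d_q(b_q(k)).
\]

\begin{lem}\label{block}
If $|\psi|\leq1$, then $\|X_n(\psi)-X_p(\psi)\|_2^2\leq CN(1+\sqrt r)$.
\end{lem}

\begin{proof}
Let $L=1+\lfloor\sqrt r\rfloor$. Split the labels into $\lceil N/L\rceil$ intervals $I$ of at most $L$ labels, and let $Z_q(I)$ be the number of particles at time $q$ with label in $I$.

Given $\Fa_q$, the pairs $(\ell_{q+1}^j,\xi_{q+1}^j)$ are independent. Each stratum has at most $2+e^\kappa$ possible parents, because the weights are at least $e^{-\kappa}$. So, for each $j$, at most $2+e^\kappa$ terms of the decomposition $\psi=\sum_I\psi1_I$ can be nonzero. By Cauchy-Schwarz in each stratum,
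\[
\Var\big(X_{q+1}(\psi)\,|\,\Fa_q\big)\leq(2+e^\kappa)\sum_I\Var\big(X_{q+1}(\psi1_I)\,|\,\Fa_q\big).
\]
Summing over $q$ and using the orthogonality of martingale increments, we get
\[
\|X_n(\psi)-X_p(\psi)\|_2^2\leq C\sum_I\EE\,X_n(\psi1_I)^2\leq C\sum_I\EE\,Z_n(I)^2 .
\]
If $L>N$, the last sum is $N^2\leq NL$. Otherwise, for $I=(k,k']$, (\ref{round}) gives
\[
\EE\big(Z_{q+1}(I)^2\,|\,\Fa_q\big)\leq e^{2\kappa/m}Z_q(I)^2+2d_q(b_q(k))+2d_q(b_q(k')).
\]
Hence $\EE Z_n(I)^2\leq C(L^2+r)\leq CL^2$, and the sum is again at most $CNL$.
\end{proof}

We next bound $r$ by the error itself. Define
\[
D_n=\sup\Big\{\Big\|\sum_{j\leq i}f(\xi_n^j)\Big\|_2\ :\ 0\leq i\leq N,\ \|f\|\leq1,\ \eta_n(f)=0\Big\}.
\]
By independence, $D_0\leq\sqrt N$.

\begin{prop}\label{closed}
If $|\psi|\leq1$, then
\[
\|X_n(\psi)-X_p(\psi)\|_2\leq C\,\Sigma_p,\qquad\text{where }\ \Sigma_p=\sqrt N\,\min\big(m,\ D_p+N^{2/3}\big)^{1/4}.
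\]
\end{prop}

\begin{proof}
Let $p\leq q\leq n$, $\|f\|\leq1$ and $\eta_q(f)=0$. Apply Lemma~\ref{block} with final time $q$ and $\psi(\ell,x)=1_{\ell\leq k}f(x)$. The initial value of the martingale is $\sum_{j\leq k}Q_{p,q}f(\xi_p^j)$, and $\eta_p(Q_{p,q}f)=0$. Since $\Gamma_{p,q}\geq1$,
\begin{equation}\label{partial}
\Big\|\sum_{j\leq b_q(k)}f(\xi_q^j)\Big\|_2\leq C\big(D_p+\sqrt N+\sqrt N\,r^{1/4}\big).
\end{equation}
The function $\bar G=G_q-\eta_q(G_q)$ satisfies $\|\bar G\|\leq C/m$, and
\[
d_q(i)\leq|S_q(i)-i|=\frac1{\theta_q}\Big|\sum_{j\leq i}\bar G(\xi_q^j)-\frac iN\sum_{j\leq N}\bar G(\xi_q^j)\Big| .
\]
Take $i=b_q(k)$, use (\ref{partial}) for $k$ and for $N$, and sum over $q$. This gives $r\leq C(D_p+\sqrt N+\sqrt N r^{1/4})$. By Young's inequality, $r\leq C(D_p+N^{2/3})$. We also have $r\leq tm$. Lemma~\ref{block} ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}

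Take $p=0$, so that $\Sigma_0^2\leq CN^2\varepsilon(m,N)$. We have $X_n(f)=N\gamma_n^N(f)$, and $X_0(f)$ is a sum of $N$ independent bounded variables with mean $\gamma_n(f)$. Proposition~\ref{closed} therefore gives the bound on $\gamma_n^N$.

Let $\bar f=f-\eta_n(f)$. Then $\eta_n^N(\bar f)=\gamma_n^N(\bar f)/\gamma_n^N(1)$ with $\gamma_n^N(1)\geq1$, which gives the bound on $\eta_n^N$. Since $\EE\gamma_n^N(\bar f)=0$,
\[
|\EE\,\eta_n^N(\bar f)|=\Big|\EE\,\gamma_n^N(\bar f)\Big(\frac1{\gamma_n^N(1)}-\frac1{\gamma_n(1)}\Big)\Big|\leq\|\gamma_n^N(\bar f)\|_2\,\|\gamma_n^N(1)-\gamma_n(1)\|_2 .
\]
This proves the first assertion.

Now assume (H), let $0\leq n-p\leq\tau m$, and write $\beta=\beta(P_{p,n})$. Put
\[
\Phi(\psi)=\frac{\sum_j(Q_{p,n}\psi)(j,\xi_p^j)}{\sum_jQ_{p,n}1(\xi_p^j)} .
\]
The martingale associated with $\psi-\Phi(\psi)$ starts at $0$. So for $|\psi|\leq1$,
\begin{equation}\label{normalized}
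\Big\|\sum_j\psi(\ell_n^j,\xi_n^j)-N\Phi(\psi)\Big\|_2\leq C\Sigma_p .
\end{equation}
Fix $i$, and fix $f$ with $\|f\|\leq1$ and $\eta_n(f)=0$. Let
\[
h=Q_{p,n}1/\eta_p(Q_{p,n}1),\qquad \phi=Q_{p,n}f/\eta_p(Q_{p,n}1).
\]
Then $1/g\leq h\leq g$, $\eta_p(h)=1$, $\eta_p(\phi)=0$ and $\|\phi\|\leq2g\beta$.

The map $k\mapsto B(k)=N\Phi(1_{\ell\leq k})$ goes from $0$ to $N$ with increments in $[1/g,g]$. Choose an $\Fa_p$-measurable $k$ with $|B(k)-i|\leq g$. Applying (\ref{normalized}) to $1_{\ell\leq k}$ gives $\|b_n(k)-i\|_2\leq C\Sigma_p$. Applying it to $1_{\ell\leq k}f$ then gives
\[
\Big\|\sum_{j\leq i}f(\xi_n^j)\Big\|_2\leq C\Sigma_p+g\Big\|\sum_{j\leq k}\phi(\xi_p^j)\Big\|_2\leq C\Sigma_p+2g^2\beta\big(D_p+\|k-i\|_2\big).
\]
Moreover $|k-i|\leq g(g+|B(i)-i|)$, and
\[
B(i)-i=\frac1{\eta_p^N(h)}\Big(\sum_{j\leq i}(h-1)(\xi_p^j)-\frac iN\sum_{j\leq N}(h-1)(\xi_p^j)\Big)
\]
has $L^2$ norm at most $2g^2D_p$. We conclude that
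\begin{equation}\label{recursion}
D_n\leq6g^5\beta\,D_p+C\Sigma_p .
\end{equation}

For $n=p+\tau m$ the first coefficient is at most $1/2$, and Young's inequality gives $D_n\leq\frac34D_p+CN^{2/3}$. Hence $D_p\leq CN^{2/3}$ at all multiples $p$ of $\tau m$, and at these times $\Sigma_p^2\leq CN^2\varepsilon(m,N)$. Using (\ref{recursion}) again gives $D_p^2\leq CN^2\varepsilon(m,N)$ at the same times. The remaining times follow from (\ref{recursion}) with $\beta\leq1$. Taking $i=N$ in the definition of $D_n$ ends the proof.\qed

\section{Finite models and systematic resampling}\label{s:finite}

From now on we are in case (F), $0\leq n\leq m$, and labels refer to time $0$. Constants depend on $(\mathcal L,V,\eta_0)$. We write $G$, $Q$ and $\Gamma_n$ for $G_n$, $Q_n$ and $\Gamma_{0,n}$. The matrices $M^{-1}$, $Q^n$ and $Q^{-n}$ have norms at most $C$, and $\gamma_n(x)\geq c$ for all $x$.

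Let $\delta$ be the smallest gap between distinct values of $V$. Put $\bar V_n=m\log\theta_n$, so that $w_n^i=\exp((V(\xi_n^i)-\bar V_n)/m)$. At most one value of $V$ lies at distance less than $\delta/2$ from $\bar V_n$.

\subsection{The selection variance}

Define
\[
a_n=\sum_{x\in E}\Var\Big(\#\{j:\xi_n^{\pi_n(j)}=x\}\ \Big|\ \Fa_n\Big),\qquad \sigma^2=N+\sum_{n<m}\EE\,a_n .
\]

\begin{lem}\label{reduce}
For both rules, $\EE|\eta_m^N-\eta_m|^2\geq c\,\sigma^2/N^2$.
\end{lem}

\begin{proof}
Consider the martingales (\ref{mart}) with final time $m$ and $\psi=f_y:=1_y-\eta_m(y)$, $y\in E$. They are centered, and $\sum_yX_m(f_y)^2\leq CN^2|\eta_m^N-\eta_m|^2$. Averaging over the Markov move gives
\[
\Var\big(X_{n+1}(f_y)\,|\,\Fa_n\big)\geq\Var\Big(\sum_jMQ^{m-n-1}f_y(\xi_n^{\pi_n(j)})\ \Big|\ \Fa_n\Big).
\]
For $x\in E$, the function
\[
f=(MQ^{m-n-1})^{-1}\big(1_x-\eta_n(G1_x)/\eta_n(G)\big)
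\]
satisfies $\|f\|\leq C$ and $\eta_m(f)=0$, so $f=\sum_yf(y)f_y$. The number of particles is constant, so adding a constant to a test function does not change the variances. Hence $a_n\leq C\sum_y\Var(X_{n+1}(f_y)|\Fa_n)$. In the same way, $N\Var_{\eta_0}(V)\leq C\sum_y\Var X_0(f_y)$. Sum over $n$ and use orthogonality.
\end{proof}

It remains to bound $\sigma$ from below. We first show that $\sigma$ controls the fluctuations along the array.

For an interval $I$ of labels, let $u_n(I)$ be the row vector that counts, in each state, the particles with label in $I$. Then $\Gamma_nu_n(I)Q^{-n}$ is a martingale with mean $|I|\eta_0$. Put
\[
\Delta(I)=\max_{n\leq m}\big|\Gamma_nu_n(I)Q^{-n}-|I|\eta_0\big|,\qquad \Delta_k=\Delta((0,k])+\Delta((0,N]).
\]
Thus $\Gamma_nu_n(I)=|I|\gamma_n+O(\Delta(I))$. This has two consequences. First, there is $c_0>0$ such that
\begin{equation}\label{healthy}
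\Delta(I)\leq c_0|I|\quad\Longrightarrow\quad c_0|I|\leq u_n(I)(x)\leq|I|/c_0\quad\text{for all $x$ and $n$}.
\end{equation}
Second, $u_n((0,k])-\frac kNu_n((0,N])=O(\Delta_k)$. So, with
\[
Y_n(\chi,k)=\sum_j\chi(\xi_n^j)\big(1_{\ell_n^j\leq k}-b_n(k)/N\big),
\]
we have, simultaneously for all functions $\chi$,
\begin{equation}\label{path}
|b_n(k)-k|\leq C\Delta_k,\qquad|Y_n(\chi,k)|\leq C\|\chi\|\Delta_k .
\end{equation}
Let $\varphi=m(G-1)=V+O(1/m)$. The rescaled displacement of the cumulative weights is
\begin{equation}\label{defT}
T_n(k):=m\big(S_n(b_n(k))-b_n(k)\big)=Y_n(\varphi,k)/\theta_n,\qquad |T_n(k)|\leq C\Delta_k .
\end{equation}
Finally, put $r_k=\sum_{n<m}\EE\,d_n(b_n(k))$.

For systematic resampling, let $O_n^i$ be the number of children of particle $i$. It is $\lfloor w_n^i\rfloor$ or $\lceil w_n^i\rceil$, so every term of
\[
W_n=\sum_i(O_n^i-1)\big(V(\xi_n^i)-\bar V_n\big)
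\]
is non negative. Also $\Var(W_n|\Fa_n)\leq Ca_n$ and $\EE(W_n|\Fa_n)\leq CN/m$. Therefore
\begin{equation}\label{W}
\EE(W_n^2\,|\,\Fa_n)\leq C\big(a_n+N^2/m^2\big).
\end{equation}

\begin{lem}\label{fluct}
Let $\bar\sigma=\sigma$ for stratified resampling. Let $\bar\sigma^2=\sigma^2+N^2/m$ for systematic resampling with $V$ injective. For all $k$,
\[
\EE\Delta_k^2\leq C\bar\sigma^2,\qquad r_k\leq C\min(m,\bar\sigma).
\]
For stratified resampling and any $J$ disjoint intervals $I$,
\[
\sum_I\EE\,\Delta(I)^2\leq C\big(\sigma^2+J\min(m,\sigma)\big).
\]
\end{lem}

\begin{proof}
By Doob's inequality it suffices to add up the variances of the increments of $u_n(I)$. Let $I=(k,k']$. The initial sample contributes at most $C|I|$. So do the Markov moves, since a particle changes state with probability $O(1/m)$ at each step. It remains to bound the conditional variance of the number of parents with state $x$ and label in $I$. Write $d=d_n(b_n(k))+d_n(b_n(k'))$.

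For stratified resampling, use $\Var(AB)\leq2\Var A+2\Var B$ for the two indicators in each stratum. The variance is at most $Cd$ plus twice the contribution to $a_n$ of the strata that have a possible parent with label in $I$. A stratum is counted for at most $2+e^\kappa$ disjoint intervals.

For systematic resampling, let $x_*$ minimize $|V-\bar V_n|$. For $x\neq x_*$ we have $\sum_{i:\,\xi_n^i=x}|O_n^i-1|\leq2W_n/\delta$, so the variance is at most $C\,\EE(W_n^2|\Fa_n)$. The count for $x_*$ is the total count minus the others, and the total count has variance at most $2d$. We can then use (\ref{W}).

In both cases, since $r_0=r_N=0$, we obtain $\EE\Delta_k^2\leq C(\bar\sigma^2+r_k)$. By (\ref{defT}), $r_k\leq C\,\EE\Delta_k$. These two inequalities give $r_k\leq C\bar\sigma$ and $\EE\Delta_k^2\leq C\bar\sigma^2$, while $r_k\leq m$ is obvious. The last assertion follows by summing the stratified bound over $I$.
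\end{proof}

\subsection{Proof of Theorem~\ref{syst}}

By Lemma~\ref{reduce}, we must prove that $\sigma^2\geq cN^{4/3}$. We may assume that $N$ is large, that $m\geq N^{2/3}$ and that $\sigma^2\leq N^{4/3}$. Then $\EE\Delta_k^2\leq CN^{4/3}$ for all $k$.

The increments of $i\mapsto S_n(i)-i$ are $O(1/m)$. So (\ref{path}) and (\ref{defT}) give $m|S_n(i)-i|\leq C\Delta_i$. For a constant $K$, let $\mathcal J$ be the set of indices $i$ such that
\[
|S_n(i)-i|\leq KN^{2/3}/m\qquad\text{and}\qquad|V(\xi_n^i)-\bar V_n|\geq\delta/2 .
\]
The expected number of indices that violate the first condition is at most $CN/K^2$. By (\ref{healthy}), at least $c_0N$ indices satisfy the second one with probability at least $3/4$. We fix $K$ so large that $\PP(|\mathcal J|\geq c_0N/2)\geq1/2$ for every $n$.

Let $W'\leq W_n$ be the part of the sum $W_n$ that comes from $\mathcal J$. On the event above, $\EE(W'|\Fa_n)\geq cN/m$. Let $U$ be the common uniform variable. The first $i$ particles have exactly $i$ children when $|S_n(i)-i|<\min(U,1-U)$. Hence $W'=0$ unless $U$ lies within $CN^{2/3}/m$ of $0$ or $1$. By Cauchy-Schwarz,
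\[
\EE(W_n^2\,|\,\Fa_n)\geq\frac{\EE(W'|\Fa_n)^2}{\PP(W'>0\,|\,\Fa_n)}\geq c\,\frac{N^{4/3}}m .
\]
Take expectations, use (\ref{W}) and sum over $n$. We get $\sigma^2\geq cN^{4/3}-CN^2/m$, which proves the theorem.\qed

\section{The lower bound for stratified resampling}\label{s:lower}

Put $R=\min(m,N^{2/3})$, so that $\varepsilon(m,N)=\sqrt R/N$. The upper bound in Theorem~\ref{lower} follows from Theorem~\ref{upper}. By Lemma~\ref{reduce}, it remains to prove that
\begin{equation}\label{goal}
\sigma^2\geq cN\sqrt R .
\end{equation}
Since $\sigma^2\geq N$, we may assume that $R$ exceeds any given constant. We may also assume that $\sigma^2\leq N\sqrt R$, so that $\min(m,\sigma)\leq R$.

The difficulty is that selection is almost deterministic when all the $S_n(i)$ are close to integers. We have to show that the system does not remain in such a configuration.

\subsection{Cells and their selection noise}

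For a constant $K\geq1$, let
\[
L=\lceil K\sqrt R\rceil,\qquad H=\lfloor N/(9L)\rfloor,\qquad\lambda=H/m .
\]
Split the first $9HL$ labels into three consecutive \emph{groups} of $H$ consecutive \emph{cells}. Each cell consists of three consecutive \emph{parts} of $L$ labels. A cell is \emph{alive} at time $n$ if each of its parts $I$ has satisfied $c_0L\leq u_q(I)(x)\leq L/c_0$ for all $x$ and all $q\leq n$. Let $\mathcal A_n(s)$ be the set of living cells of group $s\in\{1,2,3\}$. Let $\Omega_n$ be the event that all three sets have at least $H/2$ elements. These events decrease in $n$.

By (\ref{healthy}) and Lemma~\ref{fluct}, the expected number of dead cells at time $m$ is at most $C(N\sqrt R+HR)/L^2\leq CH/K$. We fix $K$ so that
\begin{equation}\label{alive}
\PP(\Omega_m)\geq3/4 .
\end{equation}
From now on constants may depend on $K$. Taking $R$ large ensures that $H$ and $L$ are large, that $L/m$ is small, and that all weights are at least $1/2$.

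The \emph{marker} $k_\nu$ of a cell $\nu$ is the last label of its first part. Put
\[
d_{n,\nu}=d_n(b_n(k_\nu)),\qquad\Lambda_n(s)=\sum_{\nu\in\mathcal A_n(s)}\Big(d_{n,\nu}+\frac1m\Big).
\]

\begin{lem}\label{cell}
Let $\nu$ be alive at time $n$. Given $\Fa_n$, there is a stratum $j=j(\nu)$, all of whose possible parents have labels in $\nu$, and a $\{0,1\}$-valued function $B_\nu$ of the state of its parent, such that
\[
\Var(B_\nu\,|\,\Fa_n)\geq c\,(d_{n,\nu}+1/m)
\]
and
\[
\EE\big(\varphi(\xi_{n+1}^j)\,|\,\Fa_n,B_\nu=1\big)-\EE\big(\varphi(\xi_{n+1}^j)\,|\,\Fa_n,B_\nu=0\big)\geq\delta/2 .
\]
In particular, $a_n\geq c\,(\Lambda_n(1)+\Lambda_n(2)+\Lambda_n(3))$.
\end{lem}

\begin{proof}
Take a particle of the middle part, and let $(i_-,i_+]$ be the maximal run of consecutive particles around it on which $V$ is constant. The first and third parts each contain at least $c_0L$ particles with another value of $V$. So $i_-$ and $i_+$ are at least $c_0L$ positions away from the ends of the cell.

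On $[i_-,i_+]$ the map $i\mapsto S_n(i)-i$ is affine and varies by at most $CL/m\leq1/4$. Let $d^*=\max(d_n(i_-),d_n(i_+))$. Either $d^*\geq1/4$, or the values of this map at $i_-$ and $i_+$ have the same nearest integer. In both cases $2d^*$ bounds $d_n$ on $[i_-,i_+]$, and it also bounds the variation of the map.

For the run that contains the first particle of the middle part, this gives $2d^*\geq d_{n,\nu}$. For a run on which $|V-\bar V_n|\geq\delta/2$, it gives $2d^*\geq c/m$. So there is an index $i$, far from the ends of the cell, with
\[
V(\xi_n^i)\neq V(\xi_n^{i+1})\qquad\text{and}\qquad d_n(i)\geq c(d_{n,\nu}+1/m).
\]

Let $j$ be the stratum that contains $S_n(i)$, and let $y$ be the fractional part of $S_n(i)$. This stratum selects $i$ with probability at least $y/2$, and $i+1$ with probability at least $(1-y)/2$. Let $B_\nu$ indicate that the value of $V$ at the parent exceeds the average of $V(\xi_n^i)$ and $V(\xi_n^{i+1})$. Its variance is at least $y(1-y)/4\geq d_n(i)/8$. The second inequality follows from $M\varphi=V+O(1/m)$. Distinct cells use distinct strata, which gives the last assertion.
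\end{proof}

\subsection{A one step estimate}

The noise of one step already prevents $\Lambda_n(2)$ from being very small. Let $\Lambda_*=\min(H,\lambda^2)$.

\begin{lem}\label{floor}
There is $c_1>0$ such that $\PP\big(\Omega_n\cap\{\Lambda_n(2)\geq c_1\Lambda_*\}\big)\geq1/2$ for all $n<m$.
\end{lem}

\begin{proof}
Work on $\Omega_n$. Given $\Fa_n$, the variables $G(\xi_{n+1}^j)$ are independent. By Lemma~\ref{cell}, the sum of their variances is at least $c\Lambda_n(2)/m^2$. Each position $b_{n+1}(k_\nu)$ is one of two $\Fa_n$-measurable integers. On $\Omega_{n+1}$ the positions of the markers of group $2$ lie in $[cN,(1-c)N]$, because each of the other groups holds at least $c_0HL/2$ particles.

For $u\geq1/m$, count the markers of group $2$ whose position lies in this range and for which $d_{n+1,\nu}\leq u$. By Lemma~\ref{smallball}, the conditional mean of this count is at most $CHu(1+m\Lambda_n(2)^{-1/2})$. If $\Omega_{n+1}$ holds and $\Lambda_{n+1}(2)\leq Hu/4$, then necessarily $u\geq1/m$ and the count is at least $H/4$. Hence, for every $u>0$,
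\[
\PP\big(\Omega_{n+1},\ \Lambda_{n+1}(2)\leq Hu/4\ \big|\ \Fa_n\big)\leq Cu\big(1+m\Lambda_n(2)^{-1/2}\big).
\]

Let $\zeta_n=(\Lambda_*/\Lambda_n(2))^{1/2}$ on $\Omega_n$, and $\zeta_n=0$ elsewhere. Take $u=4\Lambda_*/(Hx^2)$. Since $\Lambda_*\leq H$ and $\Lambda_*^{1/2}\leq\lambda$, we obtain
\[
\PP(\zeta_{n+1}\geq x\,|\,\Fa_n)\leq C(1+\zeta_n)/x^2 .
\]
Integrating in $x$ and using Jensen's inequality gives $\EE\zeta_{n+1}\leq C(1+\EE\zeta_n)^{1/2}$. The same argument applies to the initial sample, where the sum of the variances is at least $cN/m^2$, and gives $\EE\zeta_0\leq C$. So $\sup_n\EE\zeta_n\leq C$. Markov's inequality and (\ref{alive}) end the proof.
\end{proof}

If $\lambda^2\geq H$, Lemmas~\ref{cell} and~\ref{floor} give $\sigma^2\geq cmH\geq cN\sqrt R$, which is (\ref{goal}). We assume from now on that $\Lambda_*=\lambda^2$.

\subsection{A first order decomposition}

Put $\alpha_n(k)=S_n(b_n(k))/N$ and $\mu_n=\EE(\eta_{n+1}^N(\varphi)|\Fa_n)$. Let $\mathcal Z_n(k)$ be the sum
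\begin{equation}\label{linear}
\sum_j\big(\varphi(\xi_{n+1}^j)-\mu_n\big)\big(1_{\ell_{n+1}^j\leq k}-\alpha_n(k)\big)
\end{equation}
minus its conditional mean given $\Fa_n$.

\begin{lem}\label{expansion}
We have $T_{n+1}(k)=T_n(k)+\mathcal Z_n(k)+\rho_n(k)$, with
\[
\sum_{n<m}\EE\,\mathcal Z_n(k)^2\leq C\sigma^2,\qquad\sum_{n<m}\EE|\rho_n(k)|\leq C\sigma .
\]
\end{lem}

\begin{proof}
The terms of (\ref{linear}) are conditionally independent, so
\[
\EE(\mathcal Z_n(k)^2|\Fa_n)\leq C\big(a_n+N/m+d_n(b_n(k))\big).
\]
With Lemma~\ref{fluct} this gives the first bound. In the same way, $e_n=\sum_j(\varphi(\xi_{n+1}^j)-\mu_n)$ satisfies $\sum_n\EE e_n^2\leq C\sigma^2$.

The sum (\ref{linear}) equals
\[
Y_{n+1}(\varphi,k)+e_n\big(b_{n+1}(k)-N\alpha_n(k)\big)/N .
\]
Its conditional mean is $Y_n(\chi,k)$, where $\chi=(G/\theta_n)(M\varphi-\mu_n)$; here we use $\eta_n^N(\chi)=0$. Now $\chi=\varphi-\mu_n+O(1/m)$, the form $Y_n(\cdot,k)$ vanishes on constants, and $\theta_n,\theta_{n+1}=1+O(1/m)$. By (\ref{path}) and (\ref{defT}),
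\[
|\rho_n(k)|\leq C\Delta_k/m+|e_n|\,|b_{n+1}(k)-N\alpha_n(k)|/N .
\]
By (\ref{round}) and Cauchy-Schwarz, the expectations of the right side add up to at most $C\sigma+C\sigma\sqrt{r_k}/N\leq C\sigma$.
\end{proof}

\subsection{A convex functional}

Define $z_n\in\RR^3$ and $F:\RR^3\to[1,\infty)$ by
\[
z_n^s=\frac1H\sum_{\nu\in\mathcal A_n(s)}\frac m{2\pi}\sin\frac{2\pi T_n(k_\nu)}m,\qquad F(z)=\sqrt{1+|z|^2}.
\]
Each summand has modulus at most $m\,d_{n,\nu}$. Hence
\begin{equation}\label{excite}
\Lambda_n(s)\geq\tfrac12\lambda\,(1+|z_n^s|)\qquad\text{on }\Omega_n .
\end{equation}
So the selection noise of a group has variance at least proportional to the corresponding coordinate of $z_n$. We use three coordinates in order to find noise transverse to $z_n$. As for the norm of a multidimensional Brownian motion, such noise gives $F(z_n)$ a positive drift.

Write $c_{n,\nu}=\cos(2\pi T_n(k_\nu)/m)$, and define the conditionally centered vector $\Xi_n$ by
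\[
\Xi_n^s=\frac1H\sum_{\nu\in\mathcal A_n(s)}c_{n,\nu}\,\mathcal Z_n(k_\nu).
\]
By Taylor's formula, each cell alive at time $n$ contributes to $z_{n+1}-z_n-\Xi_n$ at most
\[
\frac CH\Big(|\rho_n(k_\nu)|+\frac{\mathcal Z_n(k_\nu)^2}m\Big).
\]
If the cell dies at time $n+1$, it contributes a further $C\Delta_{k_\nu}/H$ at most, by (\ref{defT}). This happens at most once per cell. Lemmas~\ref{fluct} and~\ref{expansion} give
\begin{equation}\label{errors}
\sum_{n<m}\EE\,|z_{n+1}-z_n-\Xi_n|\leq C\big(\sigma+\sigma^2/m\big),\qquad\EE\,F(z_m)\leq C\sigma .
\end{equation}
Since $F$ is convex, the quantity
\[
\mathcal G_n=\EE\big(F(z_n+\Xi_n)\,|\,\Fa_n\big)-F(z_n)
\]
is non negative.

\begin{lem}\label{gain}
There is $c_2>0$ such that $\mathcal G_n\geq c\lambda$ on the event
\[
\Omega_n\cap\{\Lambda_n(2)\geq c_1\lambda^2\}\cap\{a_n\leq c_2H\}.
\]
\end{lem}

\begin{proof}
We condition on $\Fa_n$ throughout. The vector $\Xi_n$ is the centered version of $\sum_j(\varphi(\xi_{n+1}^j)-\mu_n)\,\mathbf g(\ell_{n+1}^j)$, where
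\[
\mathbf g^s(\ell)=\frac1H\sum_{\nu\in\mathcal A_n(s)}c_{n,\nu}\big(1_{\ell\leq k_\nu}-\alpha_n(k_\nu)\big).
\]
The $i$-th living cell of a group, counted from the left, has $\alpha_n(k_\nu)\geq c_0iL/(2N)$. The same bound holds for $1-\alpha_n(k_\nu)$ when we count from the right. So on $\Omega_n$ the sums of $\alpha_n(k_\nu)$ and of $1-\alpha_n(k_\nu)$ over $\mathcal A_n(s)$ are both at least $cH$. By Lemma~\ref{cell},
\[
\sum_{\nu\in\mathcal A_n(s)}|c_{n,\nu}-1|\leq2\pi\Lambda_n(s)\leq Cc_2H .
\]
We choose $c_2$ small. For labels $\ell$ in group $s$, the coordinate $\mathbf g^{s'}(\ell)$ with $s'\neq s$ then does not depend on $\ell$, and
\[
\mathbf g^{s'}(\ell)\leq-c\quad\text{if }s'<s,\qquad\mathbf g^{s'}(\ell)\geq c\quad\text{if }s'>s .
\]

Fix $s$, and condition on the variables $B_\nu$, $\nu\in\mathcal A_n(s)$, of Lemma~\ref{cell}. They belong to distinct strata, so they are independent, and the conditional mean of $\Xi_n$ has the form
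\[
X=\sum_{\nu\in\mathcal A_n(s)}(B_\nu-\EE B_\nu)\,y_\nu .
\]
The vectors $y_\nu$ are bounded. For $s'\neq s$, the coordinate $y_\nu^{s'}$ is $\mathbf g^{s'}(\ell)$ multiplied by the difference of conditional means in Lemma~\ref{cell}, which is at least $\delta/2$. So the $y_\nu$ are of type $s$ in the sense of Lemma~\ref{convex}, for a fixed constant. Also $v=\sum_\nu\Var B_\nu\geq c\Lambda_n(s)$. By Jensen's inequality, $\mathcal G_n\geq\EE F(z_n+X)-F(z_n)$.

Let $c_3$ be a small constant. If $F(z_n)\leq c_3\lambda$, then $\lambda\geq1/c_3$. We take $s=2$, so that $v\geq c\lambda^2\geq1$. Lemma~\ref{convex}(i) gives $\mathcal G_n\geq c\lambda-2c_3\lambda$, which suffices.

If $F(z_n)>c_3\lambda$, we take the index $s$ provided by Lemma~\ref{convex}(ii). By (\ref{excite}), $v\geq c\lambda F(z_n)$. Since $v/(F+\sqrt v)$ increases with $v$,
\[
\mathcal G_n\geq\frac{c\,\lambda F(z_n)}{F(z_n)+\sqrt{\lambda F(z_n)}}\geq c\lambda .\qedhere
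\]
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{lower}.}
By Lemmas~\ref{floor} and~\ref{gain} and Markov's inequality,
\[
\sum_{n<m}\EE\,\mathcal G_n\geq c\lambda\sum_{n<m}\Big(\frac12-\frac{\EE a_n}{c_2H}\Big)\geq cH-C\sigma^2/m .
\]
The function $F$ is positive and $1$-Lipschitz, so (\ref{errors}) bounds the left side by $C(\sigma+\sigma^2/m)$. Since $H\geq cN/\sqrt R$, we obtain
\[
\frac N{\sqrt R}\leq C\Big(\sigma+\frac{\sigma^2}m\Big).
\]
Thus either $\sigma^2\geq cN^2/R$ or $\sigma^2\geq cmN/\sqrt R$. As $R^{3/2}\leq N$ and $R\leq m$, both alternatives imply (\ref{goal}).\qed

\section{Appendix}

\subsection{Distance of the cumulative weights to the integers}

We use the non uniform Berry-Esseen inequality of Bikelis~\cite{Bik66}. Let $A$ be a sum of independent centered variables $A_j$ with total variance $\varsigma^2>0$, and let $\mathcal N$ be the standard normal distribution function. Then, with a universal constant $C$,
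\[
|\PP(A\leq x\varsigma)-\mathcal N(x)|\leq\frac{C\sum_j\EE|A_j|^3}{\varsigma^3(1+|x|)^3}\qquad\text{for all }x\in\RR .
\]

\begin{lem}\label{smallball}
Let $g_1,\dots,g_N$ be independent with values in $[1,e^{\kappa/m}]$, and assume that $\sum_j\Var g_j\geq\Lambda/m^2>0$. Let $c_*N\leq i\leq(1-c_*)N$ and $u\geq1/m$. Then
\[
\PP\Big(\dist\Big(N\,\frac{\sum_{j\leq i}g_j}{\sum_{j\leq N}g_j},\ \ZZ\Big)\leq u\Big)\leq Cu\Big(1+\frac m{\sqrt\Lambda}\Big),
\]
where $C$ depends only on $\kappa$ and $c_*$.
\end{lem}

\begin{proof}
We may assume that $u\leq1/2$. Put $A=\sum_{j\leq i}g_j$ and $B=\sum_{j>i}g_j$. Since $NA/(A+B)=N-NB/(A+B)$, we may assume by symmetry that $\varsigma^2=\Var A\geq\Lambda/(2m^2)$.

Condition on $B$. On the range of $A$, the derivative of $a\mapsto Na/(a+B)$ lies between two positive constants. So the event requires $A$ to fall in a union of intervals of length at most $Cu$, with a bounded number of them meeting each unit interval.

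The centered $g_j$ are $O(1/m)$, so their third absolute moments add up to at most $C\varsigma^2/m$. By the inequality above, an interval of length at most $Cu$ at distance $y$ from $\EE A$ has probability at most
\[
C\,\frac{u+1/m}{\varsigma}\,(1+y/\varsigma)^{-3}.
\]
Summing over the intervals gives $C(u/\varsigma)(1+\varsigma)$, as required.
\end{proof}

\subsection{Transverse noise in three dimensions}

Fix $c_*\in(0,1)$. A vector $y\in\RR^3$ is \emph{of type} $s$ if $|y|\leq1/c_*$, $y^{s'}\leq-c_*$ for $s'<s$, and $y^{s'}\geq c_*$ for $s'>s$. A \emph{noise of type $s$} is a finite sum $X=\sum_\nu(B_\nu-\EE B_\nu)y_\nu$, with independent Bernoulli variables $B_\nu$ and vectors $y_\nu$ of type $s$. We write $v=\sum_\nu\Var B_\nu$.

\begin{lem}\label{convex}
Let $z\in\RR^3$. The following hold with a constant $c>0$ that depends only on $c_*$.
\begin{enumerate}
\item[(i)] For a noise of any type with $v\geq1$, we have $\EE F(z+X)-F(z)\geq c\sqrt v-2F(z)$.
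\item[(ii)] There is an index $s$ with $1+|z^s|\geq cF(z)$ such that every noise of type $s$ satisfies
\[
\EE F(z+X)-F(z)\geq\frac{c\,v}{F(z)+\sqrt v}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $cv\leq\EE|X|^2\leq Cv$. Expanding the fourth power gives $\EE|X|^4\leq C(v+v^2)$, so $\EE|X|^3\leq C(v+v^{3/2})$ by Cauchy-Schwarz. For $v\geq1$ it follows that
\[
\EE|X|\geq(\EE|X|^2)^2/\EE|X|^3\geq c\sqrt v .
\]
Since $F(z+X)\geq|X|-F(z)$, this proves (i).

For (ii), we first find $s$ such that
\begin{equation}\label{wedge}
|z^s|\geq c|z|\qquad\text{and}\qquad|z\wedge y|\geq c|z|\quad\text{for all $y$ of type $s$}.
\end{equation}
If some coordinate satisfies $|z^{s'}|<c_*^2|z|/4$, choose $s$ with $|z^s|\geq|z|/2$. Then $s\neq s'$ and $|z^sy^{s'}-z^{s'}y^s|\geq c_*|z|/4$.

Otherwise, all coordinates of $z$ have modulus at least $c_*^2|z|/4$. Vectors of types $1$, $2$ and $3$ satisfy respectively
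\[
y^2y^3>0,\qquad y^1y^3<0,\qquad y^1y^2>0,
\]
where the superscripts denote coordinates. These three inequalities cannot all hold for $z$. Choose a type $s$ whose inequality fails for $z$, and let $s',s''$ be the two other indices. The terms $z^{s'}y^{s''}$ and $z^{s''}y^{s'}$ then have opposite signs, so their difference has modulus at least $c|z|$. This proves (\ref{wedge}).

Now view $F(z)$ as the norm of $a=(1,z)\in\RR^4$, and identify $x\in\RR^3$ with $(0,x)$. Let $x_\perp$ be the component of $x$ orthogonal to $a$. For $y$ of type $s$, (\ref{wedge}) gives
\[
|y_\perp|^2=\frac{|y|^2+|z\wedge y|^2}{F(z)^2}\geq c,
\]
so $\EE|X_\perp|^2\geq cv$. The identity $|a+x|^2-(|a|+a\cdot x/|a|)^2=|x_\perp|^2$ yields
\[
|a+x|-|a|-\frac{a\cdot x}{|a|}\geq\frac{|x_\perp|^2}{2(|a|+|x|)} .
\]
Since $X$ is centered, Cauchy-Schwarz gives
\[
\EE F(z+X)-F(z)\geq\frac{(\EE|X_\perp|^2)^2}{2\,\EE\big[|X|^2(F(z)+|X|)\big]}\geq\frac{c\,v}{F(z)+\sqrt v}.\qedhere
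\]
\end{proof}

\end{document}
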